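\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for $r$-neutralized PS entropy]{Short Proofs of the
Variational Principles for $r$-Neutralized Pfister--Sullivan Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the five main theorems of Chen, Xie and Zhou on
$r$-neutralized Pfister--Sullivan entropy, under the original hypotheses.
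The argument has three parts:
\begin{enumerate}
\item[(i)] The variational principles are derived from an exact identity
at each fixed time and scale: the largest average of $-\log\nu(B)$ over
probability measures $\nu$, where $B$ is a Bowen ball with $\nu$-random
center, is the logarithm of the packing number.
\item[(ii)] The upper bounds in terms of Lyapunov exponents follow from a
weighted count of itineraries and, for $C^k$ maps, from the
Yomdin--Gromov algebraic lemma.
\item[(iii)] One inverse function lemma in the space of orbit segments
gives the lower bound for $C^{1+\alpha}$ diffeomorphisms and both bounds
for $C^1$ Anosov diffeomorphisms. No Lyapunov charts or adapted norms are
needed.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Entropy counts the orbit segments of length $n$ that can be told apart at
a fixed precision. If the precision improves exponentially with $n$, the
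count also records the dimension of the phase space, and one may ask which
parts of the classical theory survive.

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. We write
$\mathcal M(X)$, $\mathcal M_f(X)$ and $\mathcal E_f(X)$ for the sets of
all, of invariant, and of ergodic Borel probability measures. At fixed
precision one has the variational principle \cite{Wal82}
\begin{equation}\label{eq:VP}
h_{top}(f)=\sup_{\mu\in\mathcal M_f(X)}h_\mu(f)
=\sup_{\mu\in\mathcal E_f(X)}h_\mu(f).
\end{equation}
Katok \cite{Kat80} and Brin and Katok \cite{BK83} described $h_\mu(f)$ by
means of Bowen balls, and Pfister and Sullivan \cite{PS07} by means of
orbit segments distributed approximately like $\mu$. Variational
principles for rate distortion go back to Lindenstrauss and Tsukamoto
\cite{LT18}. Bowen balls of radius $e^{-nr}$ were introduced by Ben Ovadia
and Rodriguez-Hertz \cite{OH24}. Dong and Qiao \cite{DQ25} kept $r$ fixed
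and suggested the following analogue of \eqref{eq:VP}.

\begin{conjecture}[\cite{DQ25}]
For $r>0$, the entropy $\overline h^r_{top}(f,X)$ is the supremum over
$\mu\in\mathcal M_f(X)$ of
$\int\limsup_n-\frac1n\log\mu(B_n(x,e^{-nr}))\,d\mu(x)$. The same holds
for $\underline h^r_{top}(f,X)$ with $\liminf$ in place of $\limsup$.
\end{conjecture}

Chen, Xie and Zhou \cite{CXZ26} refuted this conjecture, found a correct
substitute, and evaluated it for smooth systems.
Theorems~\ref{thm:1}--\ref{thm:5} below are theirs, with the same
numbering; our contribution is the proofs. The entropies are defined in
Section~\ref{sec:var}, and $r>0$ is arbitrary throughout.

\begin{theorem}\label{thm:1}
The conjecture is false in general. However, every homeomorphism $f$ of a
compact metric space $X$ satisfies
\begin{align*}
\overline h^r_{top}(f,X)&=\limsup_{n\to\infty}\max_{\nu\in\mathcal M(X)}
-\frac1n\int\log\nu(B_n(x,e^{-nr}))\,d\nu(x),\\
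\underline h^r_{top}(f,X)&=\liminf_{n\to\infty}\max_{\nu\in\mathcal M(X)}
-\frac1n\int\log\nu(B_n(x,e^{-nr}))\,d\nu(x).
\end{align*}
\end{theorem}

The central result is a variational principle over invariant measures.

\begin{theorem}\label{thm:2}
For every homeomorphism $f$ of a compact metric space $X$ and every
$\mu\in\mathcal M_f(X)$,
\[
\mathcal H^r_\mu(f,X)=\mathcal R^r_\mu(f,X)=\overline h^{PS,r}_\mu(f,X).
\]
Furthermore,
\[
\overline h^r_{top}(f,X)=\max_{\mu\in\mathcal M_f(X)}\mathcal R^r_\mu(f,X)
=\max_{\mu\in\mathcal M_f(X)}\overline h^{PS,r}_\mu(f,X).
\]
\end{theorem}

In \cite{CXZ26} these equalities are reached through asymptotic
comparisons, which use spanning sets, partitions at smaller radii, a random
coding kernel with the log-sum inequality, and two semicontinuity
statements. We observe that the sequences in Theorem~\ref{thm:1}, and those
defining $\mathcal H^r_\mu$ and $\overline h^{PS,r}_\mu$, agree term by
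term (Lemma~\ref{lem:exact}). This makes all of those devices unnecessary.
Of the original comparisons we keep only the application of Fano's
inequality. For finite spaces the identity is a case of a result of
Leinster and Meckes \cite[Section~9]{LM16}. Our proof adapts the
probabilistic proof of the Caro--Wei bound for independent sets in a graph
\cite{AS16}.

Now let $f$ be a diffeomorphism of a closed Riemannian $m$-manifold $M$.
Let $\lambda_1(x)\geq\dots\geq\lambda_m(x)$ be the Lyapunov exponents,
repeated according to multiplicity, and for $\mu\in\mathcal M_f(M)$ put
\[
\mathcal X^\pm(f,\mu)=\int\sum_i\max\{\pm\lambda_i,0\}\,d\mu,\qquad
\mathcal X^\pm_{\max}(f,\mu)=\int\max_i\max\{\pm\lambda_i,0\}\,d\mu .
\]
Set $\Phi_1^*=\min\{\mathcal X^+,\mathcal X^-\}$ and
$\Phi_2^*=\min\{\mathcal X^+_{\max},\mathcal X^-_{\max}\}$.

\begin{theorem}[Upper bound]\label{thm:3}
Let $\mu\in\mathcal M_f(M)$. If $f$ is $C^1$, then
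$\overline h^{PS,r}_\mu(f,M)\leq mr+\Phi_1^*(f,\mu)$. If $f$ is $C^k$ with
$k\geq2$ an integer, then
\[
\overline h^{PS,r}_\mu(f,M)\leq mr+\min\Bigl\{\Phi_1^*(f,\mu),\,
h_\mu(f)+\frac mk\Phi_2^*(f,\mu)\Bigr\}.
\]
\end{theorem}

For the $C^1$ bound we combine Ruelle's geometric estimate \cite{Rue78}
with a direct count, in place of the conditional entropy computation of
\cite{CXZ26}. The $C^k$ bound uses Yomdin's induction \cite{Yom87,Gro87},
as does \cite{CXZ26}; see also \cite[Section~2.2]{DQ26} for
$\overline h^r_{top}$. We claim no novelty for this induction, which we
carry out starting from the algebraic lemma.

For ergodic $\mu$, let
$h^*_\mu(f)=\inf_F\sup_{\nu\in F\cap\mathcal E_f(M)}h_\nu(f)$, the infimum
being over the neighborhoods $F$ of $\mu$.

\begin{theorem}[Lower bound]\label{thm:4}
If $f$ is $C^{1+\alpha}$ and $\mu\in\mathcal E_f(M)$, then
\[
\underline h^{PS,r}_\mu(f,M)\geq h_\mu^*(f)+mr\geq h_\mu(f)+mr.
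\]
\end{theorem}

\begin{theorem}\label{thm:5}
Suppose that $f$ is $C^\infty$, or that $f$ is $C^1$ and Anosov. Then for
all $\mu\in\mathcal E_f(M)$,
\begin{gather*}
\underline h^{PS,r}_\mu(f,M)=\overline h^{PS,r}_\mu(f,M)=h_\mu(f)+mr,\\
\underline h^r_{top}(f,M)=\overline h^r_{top}(f,M)=h_{top}(f)+mr.
\end{gather*}
\end{theorem}

The original proofs of the last two theorems contain three separate
constructions: a fixed point problem in Lyapunov charts with weighted
norms, an upper estimate in an adapted norm for Anosov maps, and a second
fixed point problem for Anosov maps. Lemma~\ref{lem:flat} replaces all
three. It shows that a Bowen ball is uniformly bi-Lipschitz to a piece of
an $m$-dimensional normed space, provided the linearized orbit equation has
a right inverse that is not too large. Studying hyperbolicity through this
linear operator is an idea of Mather \cite{Mat68}, extended to hyperbolic
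measures by Dragi\v cevi\'c and Slijep\v cevi\'c \cite{DS11}. We work on a
finite time interval and need only a right inverse of norm $e^{o(n)}$, so
zero exponents cause no difficulty. As in \cite{OH24,CXZ26}, the
subexponential loss is absorbed by a slowly shrinking radius.

Section~\ref{sec:var} contains the complete proofs of Theorems~\ref{thm:1}
and~\ref{thm:2}. Section~\ref{sec:smooth} proves
Theorems~\ref{thm:3}--\ref{thm:5}. No result of \cite{CXZ26} is assumed.
We do not revisit its further examples or its results on basic sets.

\section{Variational principles for $r$-neutralized entropy}\label{sec:var}

We first prove the finite-time identity, then localize it, and finally
find a maximizing invariant measure.

\subsection{An exact identity and the variational conjecture}

Put $d_n(x,y)=\max_{0\leq j<n}d(f^jx,f^jy)$ and
$B_n(x,\epsilon)=\{y:d_n(x,y)<\epsilon\}$. A set is
\emph{$(n,\epsilon)$-separated} if its distinct points are at
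$d_n$-distance at least $\epsilon$. Let $s_n(Z,\epsilon)$ be the largest
cardinality of such a subset of $Z$. The balls $B_n(x,\epsilon)$ centered
at a largest such subset cover $Z$. We set $s_n(\emptyset,\epsilon)=1$ and,
accordingly, give the value $0$ to a supremum over an empty family. The
entropies $\overline h^r_{top}(f,X)$ and $\underline h^r_{top}(f,X)$ are
the upper and lower limits of $\frac1n\log s_n(X,e^{-nr})$.

\begin{lemma}\label{lem:exact}
For every nonempty Borel set $Z\subseteq X$, $n\geq1$ and $\epsilon>0$,
\[
\max_{\nu\in\mathcal M(X),\ \nu(Z)=1}\
-\int\log\nu(B_n(x,\epsilon))\,d\nu(x)=\log s_n(Z,\epsilon).
\]
\end{lemma}

\begin{proof}
The uniform measure on a largest separated subset of $Z$ gives the value
$\log s_n(Z,\epsilon)$. Conversely, let $\nu(Z)=1$ and
$b(x)=\nu(B_n(x,\epsilon))$. Draw $\xi_1,\xi_2,\dots$ independently with
law $\nu$, and keep $\xi_i$ if none of $\xi_1,\dots,\xi_{i-1}$ lies in
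$B_n(\xi_i,\epsilon)$. Almost surely, the points kept form an
$(n,\epsilon)$-separated subset of $Z$. Their expected number therefore
satisfies
\[
s_n(Z,\epsilon)\geq\sum_{i\geq1}\int(1-b)^{i-1}\,d\nu=\int\frac{d\nu}{b}.
\]
Take logarithms and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Both formulas are Lemma~\ref{lem:exact} with $Z=X$ and $\epsilon=e^{-nr}$.
For a counterexample to the conjecture we take, as in \cite{CXZ26}, a
north--south map, namely $f(x)=x^2$ on $[0,1]$. Every invariant measure is
carried by $\{0,1\}$, so the integrals in the conjecture vanish. But
$d_n\geq d$ gives $s_n([0,1],e^{-nr})\geq e^{nr}$.
\end{proof}

\subsection{$r$-neutralized PS entropy and localized entropies}

For an open set $F\subseteq\mathcal M(X)$, put
\[
\mathcal E_n(x)=\frac1n\sum_{j<n}\delta_{f^jx},\qquad
X_{n,F}=\{x:\mathcal E_n(x)\in F\}.
\]
We metrize $\mathcal M(X)$ by
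$D(\nu,\nu')=\sup_\varphi|\int\varphi\,d\nu-\int\varphi\,d\nu'|$, where
$\varphi$ runs over the $1$-Lipschitz functions. Then for $N\geq n$,
\begin{equation}\label{eq:emp}
D(\mathcal E_n(x),\mathcal E_n(y))\leq d_n(x,y),\qquad
D(\mathcal E_n(x),\mathcal E_N(x))\leq\frac{N-n}{N}\operatorname{diam}X.
\end{equation}

Let $R_n(\nu,\epsilon)$ be the infimum of $\frac1nI(\xi;\eta)$, where $I$
is mutual information, $\xi$ has law $\nu$, and
$\eta=(\eta_0,\dots,\eta_{n-1})$ is an $X^n$-valued random variable with
$\mathbb E\bigl[\frac1n\sum_{j<n}d(f^j\xi,\eta_j)\bigr]<\epsilon$. We call
such a pair $(\xi,\eta)$ \emph{admissible}. We use two standard facts
\cite{CT06,LT18}. If $\eta$ takes at most $K$ values, then
$I(\xi;\eta)\leq\log K$. If $\xi$ is uniform on a finite set $E$ and
equals a measurable function of $\eta$ with probability at least
$1-\theta$, then $I(\xi;\eta)\geq(1-\theta)\log\#E-\log2$ (Fano's
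inequality).

\begin{definition}[\cite{CXZ26}]
Put $\Theta(F)=\limsup_n\frac1n\log s_n(X_{n,F},e^{-nr})$. For
$\mu\in\mathcal M_f(X)$, with $F$ running over the open neighborhoods of
$\mu$ in $\mathcal M(X)$, set
\begin{align*}
\overline h^{PS,r}_\mu(f,X)&=\inf_F\Theta(F),\\
\mathcal H^r_\mu(f,X)&=\inf_F\limsup_{n\to\infty}\sup_{\nu(X_{n,F})=1}
-\frac1n\int\log\nu(B_n(x,e^{-nr}))\,d\nu(x),\\
\mathcal R^r_\mu(f,X)&=\inf_F\limsup_{n\to\infty}\sup_{\nu(X_{n,F})=1}
R_n(\nu,e^{-nr}).
\end{align*}
Replacing $\limsup$ by $\liminf$ in $\Theta$ defines
$\underline h^{PS,r}_\mu(f,X)$.
\end{definition}

\begin{proposition}\label{prop:equal}
$\mathcal H^r_\mu(f,X)=\overline h^{PS,r}_\mu(f,X)=\mathcal R^r_\mu(f,X)$.
\end{proposition}

\begin{proof}
The first equality is Lemma~\ref{lem:exact} with $Z=X_{n,F}$. We prove the
second in two steps.

\begin{step1}
$\mathcal R^r_\mu\leq\overline h^{PS,r}_\mu$.
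\end{step1}
Let $\xi$ have law $\nu$, where $\nu(X_{n,F})=1$. Enumerate a largest
$(n,e^{-nr})$-separated subset of $X_{n,F}$, and let $\eta$ be the orbit
segment of its first point lying in $B_n(\xi,e^{-nr})$. This pair is
admissible, so $nR_n(\nu,e^{-nr})\leq\log s_n(X_{n,F},e^{-nr})$.

\begin{step2}
$\mathcal R^r_\mu\geq\overline h^{PS,r}_\mu$.
\end{step2}
Given $F\ni\mu$, let $F_0$ be an open ball about $\mu$ whose double lies
in $F$, and put $N=n+\lceil\sqrt n\rceil$. By \eqref{eq:emp},
$X_{n,F_0}\subseteq X_{N,F}$ for large $n$. If $X_{n,F_0}$ is nonempty,
let $\nu$ be uniform on a largest $(n,e^{-nr})$-separated subset $E$ of
it, and let $(\xi,\eta)$ be admissible for $R_N(\nu,e^{-Nr})$. By Markov's
inequality,
\[
\max_{j<n}d(f^j\xi,\eta_j)<\tfrac12e^{-nr}
\]
outside an event of probability at most $\theta_n=2Ne^{-(N-n)r}\to0$.
Given $\eta$, at most one point of $E$ satisfies this inequality in the
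role of $\xi$. So Fano's inequality gives
\[
N\sup_{\nu'(X_{N,F})=1}R_N(\nu',e^{-Nr})\geq
(1-\theta_n)\log s_n(X_{n,F_0},e^{-nr})-\log2,
\]
which is also true when $X_{n,F_0}$ is empty. Since $N/n\to1$, the upper
limit in the definition of $\mathcal R^r_\mu$ is at least
$\Theta(F_0)\geq\overline h^{PS,r}_\mu$.
\end{proof}

\subsection{The variational principle for the upper entropy}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $h=\overline h^r_{top}(f,X)=\Theta(\mathcal M(X))\in[0,\infty]$. All
PS entropies lie in $[0,h]$. By Proposition~\ref{prop:equal}, it remains
to find an invariant $\mu$ with $\overline h^{PS,r}_\mu(f,X)=h$, and we
may assume $h>0$.

Since $s_n$ is monotone and subadditive in the set,
$\Theta(F\cup F')=\max\{\Theta(F),\Theta(F')\}$. Hence the open sets with
$\Theta(F)<h$ cannot cover the compact space $\mathcal M(X)$. Let $\mu$
lie in none of them, so that $\Theta(F)=h$ for all open $F\ni\mu$. As
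$h>0$, each such $F$ contains measures $\mathcal E_n(x)$ with $n$
arbitrarily large. Thus $\mu$ is a limit of empirical measures of lengths
tending to infinity, and so is invariant.
\end{proof}

\section{Dimension estimates on the whole manifold}\label{sec:smooth}

Let $f$ be a $C^1$ diffeomorphism of $M$, with Lipschitz constant
$\Lambda\geq1$. For an iterate $g$ of $f$ and $y\in M$, write
$g_y=\exp_{gy}^{-1}\circ g\circ\exp_y$. This map is defined on a ball in
$T_yM$ whose radius does not depend on $y$, and $g_y(0)=0$,
$D_0g_y=D_yg$. We use only balls so small that the exponential maps
distort distances on them by a factor of at most $2$.

Besides \eqref{eq:VP}, we quote four classical results.
\begin{enumerate}
\item[(A)] \cite[Section~3]{PS07} For $\mu\in\mathcal M_f(M)$ and fixed
$\delta>0$,
\[
\inf_{F\ni\mu}\limsup_{n\to\infty}\frac1n\log s_n(M_{n,F},\delta)
\leq h_\mu(f).
\]
\item[(B)] \cite[Theorem~1.1]{Kat80} For ergodic $\mu$ and $\tau>0$ there
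is $\delta>0$ such that, for all large $n$, every Borel set $Z$ with
$\mu(Z)>\frac12$ has $s_n(Z,\delta)\geq e^{n(h_\mu(f)-\tau)}$.
\item[(C)] (Oseledets; see \cite[Theorem~S.2.9]{KM95} and \cite{Via14}.)
For $\mu\in\mathcal M_f(M)$ and $\mu$-a.e.\ $x$, there is an invariant
splitting $T_xM=\bigoplus_\lambda E_\lambda(x)$ with
$\frac1n\log|D_xf^nu|\to\lambda$ uniformly over unit vectors
$u\in E_\lambda(x)$. The projections of the splitting at $f^nx$ have norm
$e^{o(n)}$. Also
$\frac1n\log\|\wedge^iD_xf^n\|\to\lambda_1(x)+\dots+\lambda_i(x)$.
\item[(D)] (Yomdin--Gromov \cite{Gro87}; see \cite[Theorem~1]{BN21}.) Let
$Y\subseteq[0,1]^p$ be a semialgebraic set of dimension $m$, defined by
polynomial equations and strict inequalities whose degrees sum to at most
$\beta$. Then $Y$ is covered by the images of at most $C(p,m,k,\beta)$
maps $(0,1)^m\to Y$ of class $C^k$, whose derivatives of order at most $k$
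are bounded by $C(p,m,k,\beta)$.
\end{enumerate}

\subsection{Upper bounds}

Fix $\mu\in\mathcal M_f(M)$. We use two choices of functions $\Psi_q$ and
a number $\chi$:
\begin{align}
\Psi_q(x)&=\log\max_{0\leq i\leq m}\|\wedge^iD_xf^q\|,
&\chi&=\mathcal X^+(f,\mu);\label{eq:vol}\\
\Psi_q(x)&=\log\max\{1,\|D_xf^q\|\},
&\chi&=\mathcal X^+_{\max}(f,\mu).\label{eq:norm}
\end{align}
In both cases the $\Psi_q$ are continuous and nonnegative, they satisfy
$\Psi_{p+q}\leq\Psi_p+\Psi_q\circ f^p$, and
$\frac1q\int\Psi_q\,d\mu\to\chi$ by (C). Given $n$ and $q$, we write
$l=\lfloor(n-1)/q\rfloor$.

\begin{lemma}\label{lem:sum}
For each $\tau>0$ there is an open $F\ni\mu$ such that, for all large $q$,
all $n$ and all $x\in M_{n,F}$, we have
$\sum_{j<l}\Psi_q(f^{jq}x)\leq n(\chi+\tau)$.
\end{lemma}

\begin{proof}
Choose $p$ so that $F=\{\nu:\frac1p\int\Psi_p\,d\nu<\chi+\frac\tau2\}$
contains $\mu$. Cut $[0,q)$ into blocks of length $p$ and two shorter end
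pieces, in each of the $p$ possible ways. Subadditivity and averaging give
$\Psi_q\leq\frac1p\sum_{t<q}\Psi_p\circ f^t+2p\max\Psi_1$. So the sum in
question is at most $n(\chi+\frac\tau2)+\frac nq\,2p\max\Psi_1$.
\end{proof}

\begin{proposition}\label{prop:C1}
$\overline h^{PS,r}_\mu(f,M)\leq mr+\mathcal X^+(f,\mu)$.
\end{proposition}

\begin{proof}
Use \eqref{eq:vol}, take $\tau,F,q$ as in Lemma~\ref{lem:sum}, and put
$g=f^q$. Let $n$ be large, let $a=e^{-nr}/(2\Lambda^q)$, and let
$\mathcal A$ be a maximal $a$-separated subset of $(M,d)$. Then
$\#\mathcal A=O(e^{mrn})$ as $n\to\infty$.

Call $z\in\mathcal A$ a \emph{successor} of $y\in\mathcal A$ if $B(z,a)$
meets $gB(y,a)$. For small $a$, the map $\exp_{gy}^{-1}$ sends the
successors of $y$ to $\frac a2$-separated points within $3a$ of the
ellipsoid $D_yg(B(0,a))$. The disjoint balls of radius $\frac a4$ about
these points lie in a box with half-sides $5a\max\{1,\sigma_i\}$, where
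the $\sigma_i$ are the singular values of $D_yg$. Comparing volumes, $y$
has at most $C\prod_i\max\{1,\sigma_i\}=Ce^{\Psi_q(y)}$ successors, where
$C\geq1$ depends only on $m$.

Consider the words $(y_0,\dots,y_l)$ in which each letter is a successor
of the one before, and give each the weight
$\prod_{j<l}C^{-1}e^{-\Psi_q(y_j)}$. Summing over $y_l,\dots,y_1$ in turn
shows that the total weight is at most $\#\mathcal A$. Assign to each
$x\in M_{n,F}$ a word with $d(g^jx,y_j)<a$ for all $j$. For small $a$ we
have $\Psi_q(y_j)\leq\Psi_q(g^jx)+1$, so this word has weight at least
$(Ce)^{-n/q}e^{-n(\chi+\tau)}$. Two points with the same word are at
$d_n$-distance less than $2a\Lambda^q=e^{-nr}$. Hence
\[
s_n(M_{n,F},e^{-nr})\leq\#\mathcal A\cdot(Ce)^{n/q}e^{n(\chi+\tau)}.
\]
Let $n\to\infty$, then $q\to\infty$, then $\tau\to0$.
\end{proof}

The remaining upper bounds reduce to estimates inside one Bowen ball.

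\begin{lemma}\label{lem:glue}
Let $\delta>0$, $b\geq0$ and an open set $F\ni\mu$ be such that
$s_n(B_n(x,\delta),e^{-nr})\leq e^{n(mr+b)}$ for all large $n$ and all
$x\in M_{n,F}$. Then $\overline h^{PS,r}_\mu(f,M)\leq h_\mu(f)+mr+b$.
\end{lemma}

\begin{proof}
For $F'\subseteq F$, the set $M_{n,F'}$ is covered by at most
$s_n(M_{n,F'},\delta)$ of these balls. Apply (A).
\end{proof}

Let $Q=(0,1)^m$, and let $\|G\|_k=\max_{1\leq s\leq k}\sup\|D^sG\|$ with
operator norms. The next lemma is Yomdin's basic step.

\begin{lemma}\label{lem:yomdin}
Let $G:Q\to\mathbb R^m$ be $C^k$ with $\|G\|_k\leq A$, where $A\geq1$.
Then $\{|G|<1\}$ is covered by the images of at most $C(m,k)A^{m/k}$ maps
$\psi:Q\to Q$ of class $C^k$ such that $\|\psi\|_k\leq1$,
$\|G\circ\psi\|_k\leq1$ and $|G\circ\psi|<3$.
\end{lemma}

\begin{proof}
All constants depend only on $m$ and $k$. Cover $Q$ by $O(A^{m/k})$ open
subcubes of side $cA^{-1/k}$, and rescale each to $Q$. If $c$ is small,
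the rescaled $G$ differs from its Taylor polynomial $P$ of degree $k-1$ at
the center by a map whose derivatives of orders $0,\dots,k$ have norm at
most $1$. The graph of $P$ over $\{u\in Q:|P(u)|<2\}\supseteq\{|G|<1\}$
lies in $[-2,2]^{2m}$, and is empty or $m$-dimensional. By (D), it is
covered by $O(1)$ maps $(\psi,P\circ\psi)$ with bounded derivatives up to
order $k$. Then $G\circ\psi=P\circ\psi+(G-P)\circ\psi$ has bounded
derivatives too, and $|G\circ\psi|<3$. Restricting each $\psi$ to $O(1)$
subcubes and rescaling brings the derivative bounds down to $1$.
\end{proof}

\begin{proposition}\label{prop:Ck}
If $f$ is $C^k$, then
$\overline h^{PS,r}_\mu(f,M)\leq h_\mu(f)+mr+\frac mk\mathcal X^+_{\max}(f,\mu)$.
\end{proposition}

\begin{proof}
Use \eqref{eq:norm}, take $\tau,F,q$ as in Lemma~\ref{lem:sum}, and put
$g=f^q$. Let $x\in M_{n,F}$ and identify each $T_{g^jx}M$ isometrically
with $\mathbb R^m$. For $|u|<3$ put
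$T_j(u)=\delta^{-1}g_{g^jx}(\delta u)$. Since
$D^sT_j(u)=\delta^{s-1}D^sg_{g^jx}(\delta u)$, a small $\delta$ depending
only on $g$ and $k$ gives $\|T_j\|_k\leq2A_j$, where
$A_j=e^{\Psi_q(g^jx)}$. Put $T^j=T_{j-1}\circ\dots\circ T_0$ and
$Y=\delta^{-1}\exp_x^{-1}B_n(x,\delta)$. Then $|T^j|<1$ on $Y$ for
$j\leq l$.

We claim that for some $C=C(m,k)\geq1$ and each $j\leq l$, the set $Y$ is
covered by the images of at most $C^{j+1}\prod_{i<j}A_i^{m/k}$ maps
$\gamma:Q\to\mathbb R^m$ such that
\begin{itemize}
\item for $i\leq j$, the map $T^i\circ\gamma$ is defined and
$1$-Lipschitz, and $|T^i\circ\gamma|<3$;
\item $\|T^j\circ\gamma\|_k\leq1$.
\end{itemize}
For $j=0$, use affine maps onto small cubes. If $\gamma$ belongs to stage
$j$, the chain rule gives $\|T^{j+1}\circ\gamma\|_k=O(A_j)$, with a
constant depending only on $m,k$. Apply Lemma~\ref{lem:yomdin} to
$G=T^{j+1}\circ\gamma$ and replace $\gamma$ by the maps $\gamma\circ\psi$.
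This proves the claim.

Take $j=l$. If $y,y'\in B_n(x,\delta)$ correspond to $\gamma(v)$ and
$\gamma(v')$, then $d_n(y,y')\leq2\delta\Lambda^q|v-v'|$. So each $\gamma$
accounts for $O(e^{mrn})$ points of an $(n,e^{-nr})$-separated set, and
Lemma~\ref{lem:sum} gives
\[
s_n(B_n(x,\delta),e^{-nr})\leq
C'e^{mrn}\,C^{n/q}\,e^{\frac mkn(\chi+\tau)},
\]
with $C'$ independent of $n$ and $x$. Apply Lemma~\ref{lem:glue}, and let
$q\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The map $f^{n-1}$ carries the metric $d_n$ and the empirical measures
$\mathcal E_n$ of $f$ to those of $f^{-1}$. So $f$ and $f^{-1}$ have the
same PS entropies. They also have the same $h_\mu$, and opposite
exponents. Apply Propositions~\ref{prop:C1} and~\ref{prop:Ck} to both
maps.
\end{proof}

\subsection{Lower bounds}

Fix a small radius $\rho_0$ on which all the maps $f_y$ are defined. For
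$\rho\leq\rho_0$ put
\[
\omega(\rho)=\sup_{y\in M,\ |v|\leq\rho}\|D_vf_y-D_yf\|.
\]
Then $\omega(\rho)\to0$ as $\rho\to0$, and $\omega(\rho)=O(\rho^\alpha)$
if $f$ is $C^{1+\alpha}$. For $x\in M$ and $n\geq2$, write $x_j=f^jx$.
Give $V=\prod_{j=0}^{n-1}T_{x_j}M$ and $V'=\prod_{j=1}^{n-1}T_{x_j}M$ the
maximum norms, and define
\[
L:V\to V',\qquad (Lv)_j=v_j-D_{x_{j-1}}f\,v_{j-1}.
\]
The map $L$ is onto and $\dim\ker L=m$. Let $K_n(x)$ be the least norm of
a linear right inverse $J$ of $L$. It is upper semicontinuous in $x$,
because $J(L'J)^{-1}$ is a right inverse of any $L'$ close to $L$.

\begin{lemma}\label{lem:flat}
If $0<\rho\leq\rho_0$ and $K_n(x)\,\omega(\rho)\leq\frac12$, then for all
$\epsilon>0$,
\[
\Bigl(\frac{\rho}{8\epsilon}\Bigr)^m\leq s_n(B_n(x,\rho),\epsilon)
\leq\Bigl(1+\frac{16\rho}{\epsilon}\Bigr)^m.
\]
\end{lemma}

\begin{proof}
On $U=\{v\in V:\|v\|<\rho\}$, define $G:U\to V'$ by
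$G(v)_j=v_j-f_{x_{j-1}}(v_{j-1})$. The map
$y\mapsto(\exp_{x_j}^{-1}f^jy)_{j<n}$ is a bijection from
$(B_n(x,\rho),d_n)$ onto $G^{-1}(0)$, and it distorts distances by a
factor of at most $2$.

Take a right inverse $J$ of norm $K_n(x)$ and put
\[
\phi=\mathrm{id}+J\circ(G-L):U\to V.
\]
Then $L\circ\phi=G$, so $G^{-1}(0)=\phi^{-1}(\ker L)$. Since $G-L$ is
$\omega(\rho)$-Lipschitz, $\phi-\mathrm{id}$ is $\frac12$-Lipschitz, and
it vanishes at $0$. Hence $\phi$ distorts distances by a factor of at most
$2$. Moreover, $\phi(U)$ contains every $w$ with $\|w\|<\rho/2$, because
$v\mapsto w-(\phi(v)-v)$ is a contraction of the closed ball of radius
$2\|w\|$.

Thus $B_n(x,\rho)$ is $4$-bi-Lipschitz equivalent to a subset of $\ker L$
that contains the open ball of radius $\rho/2$ and lies in the ball of
radius $2\rho$. In any $m$-dimensional normed space, a largest
$t$-separated subset of a ball of radius $a$ has between $(a/t)^m$ and
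$(1+2a/t)^m$ points, by comparison of volumes. Use
$(a,t)=(\rho/2,4\epsilon)$ for the lower bound and $(2\rho,\epsilon/4)$
for the upper bound.
\end{proof}

\begin{lemma}\label{lem:inverse}
For every $\mu\in\mathcal M_f(M)$, we have $K_n(x)\leq e^{o(n)}$ for
$\mu$-a.e.\ $x$. If $f$ is Anosov, then $\sup_{n,x}K_n(x)<\infty$.
\end{lemma}

\begin{proof}
For any projections $\pi_i$ of $T_{x_i}M$, the formula
\[
(Jw)_j=\sum_{1\leq i\leq j}Df^{j-i}\pi_iw_i
-\sum_{j<i<n}Df^{j-i}(1-\pi_i)w_i
\]
gives $(LJw)_j=\pi_jw_j+(1-\pi_j)w_j=w_j$. If $f$ is Anosov, let $\pi_i$
project onto $E^s$ along $E^u$. Both sums are then dominated by a fixed
geometric series times $\|w\|$.

At a point $x$ as in (C), let $\pi_i$ project onto
$\bigoplus_{\lambda\leq0}E_\lambda(x_i)$ along
$\bigoplus_{\lambda>0}E_\lambda(x_i)$. Uniformly over unit vectors
$u\in E_\lambda(x)$ and $0\leq i<n$, we have
$|Df^iu|=e^{i\lambda+o(n)}$. Dividing the estimates for times $j$ and $i$
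gives
\[
\|Df^{j-i}|_{E_\lambda(x_i)}\|\leq e^{(j-i)\lambda+o(n)}
\qquad(0\leq i,j<n).
\]
In each term of $J$, only exponents with $(j-i)\lambda\leq0$ occur. The
projections onto the spaces $E_\lambda(x_i)$ have norm $e^{o(n)}$,
uniformly in $i<n$. Hence $\|J\|\leq mn\,e^{o(n)}$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $f$ be $C^{1+\alpha}$, or $C^1$ and Anosov. If an open set
$F\subseteq\mathcal M(M)$ contains an ergodic measure $\nu$, then
\[
\liminf_{n\to\infty}\frac1n\log s_n(M_{n,F},e^{-nr})\geq h_\nu(f)+mr.
\]
\end{proposition}

\begin{proof}
Fix $\tau>0$ and put $\rho_n=e^{-\tau n}$. Under either hypothesis,
Lemma~\ref{lem:inverse} gives $K_n(x)\omega(\rho_n)\to0$ for $\nu$-a.e.\
$x$. Let $F_0$ be an open ball about $\nu$ whose double lies in $F$. By
the ergodic theorem, the measure of
\[
Z_n=\{x\in M_{n,F_0}:K_n(x)\,\omega(\rho_n)\leq\tfrac12\}
\]
tends to $1$. By (B), there is $\delta>0$ such that, for large $n$, $Z_n$
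contains an $(n,\delta)$-separated set of at least $e^{n(h_\nu(f)-\tau)}$
points. For large $n$, the balls $B_n(x,\rho_n)$ about these points lie in
$M_{n,F}$ by \eqref{eq:emp}, and their mutual distances are at least
$\delta-2\rho_n\geq e^{-nr}$. Lemma~\ref{lem:flat}, applied to each ball,
gives
\[
s_n(M_{n,F},e^{-nr})\geq e^{n(h_\nu(f)-\tau)}\cdot8^{-m}e^{mn(r-\tau)}.
\]
Let $n\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
In Proposition~\ref{prop:lower}, take the supremum over ergodic $\nu\in F$
and then the infimum over $F\ni\mu$. The choice $\nu=\mu$ shows that
$h^*_\mu(f)\geq h_\mu(f)$.
\end{proof}

\subsection{Exact formulas: $C^\infty$ and $C^1$ Anosov diffeomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
We first show that
\begin{equation}\label{eq:upper}
\overline h^{PS,r}_\mu(f,M)\leq h_\mu(f)+mr
\qquad\text{for all }\mu\in\mathcal M_f(M).
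\end{equation}
If $f$ is $C^\infty$, let $k\to\infty$ in Proposition~\ref{prop:Ck}. If
$f$ is Anosov, Lemma~\ref{lem:inverse} provides $\delta\in(0,\rho_0]$ with
$K_n(x)\omega(\delta)\leq\frac12$ for all $n$ and $x$. Then
Lemma~\ref{lem:flat} gives
$s_n(B_n(x,\delta),e^{-nr})\leq(1+16\delta e^{nr})^m$, so
Lemma~\ref{lem:glue} applies with every $b>0$. This proves
\eqref{eq:upper}.

For ergodic $\mu$, Proposition~\ref{prop:lower} with $\nu=\mu$ gives the
matching lower bound for $\underline h^{PS,r}_\mu(f,M)$. Finally,
Proposition~\ref{prop:lower} with $F=\mathcal M(M)$, Theorem~\ref{thm:2}
and \eqref{eq:upper} give
\[
\sup_{\nu\in\mathcal E_f(M)}h_\nu(f)+mr\leq\underline h^r_{top}(f,M)
\leq\overline h^r_{top}(f,M)\leq\sup_{\mu\in\mathcal M_f(M)}h_\mu(f)+mr.
\]
By \eqref{eq:VP}, both ends equal $h_{top}(f)+mr$.
\end{proof}

\end{document}
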